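\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\area}{area}

\title{Cutoff for general Metropolis scans in the type $A$ Iwahori--Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Mallows measure on $S_n$ can be sampled by applying Metropolis moves to
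adjacent pairs of cards according to a fixed or random schedule. Cutoff has been
proved for a few schedules whose spectrum or hydrodynamic limit can be computed.
For fixed $q>1$, we prove total variation cutoff for every schedule that visits
each pair a bounded number of times per step, provided that the visiting
probabilities differ by a factor $o(n/\log n)$. A factor $n$ can destroy cutoff.
We assume no reversibility, monotonicity or spatial homogeneity. More generally,
we show that for these chains the product condition is necessary for cutoff, and
is sufficient once strengthened by a factor $\log n$. When the visiting
probabilities are comparable, the cutoff occurs as the expected number of
inversions reaches $(1-o(1))\binom n2$. For a sweep that visits each pair once, in
any order, we compute the mixing time up to $O(\log n)$.
\end{abstract}

\section{Introduction}

This paper concerns the random walks on the Iwahori--Hecke algebra
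$\mathcal H_q(S_n)$ in which one step consists of a list of adjacent Metropolis
moves. The list may be fixed, or it may be drawn afresh at every step from an
arbitrary distribution. Examples include the biased card shuffle, the short
systematic scan, the $q$--random--to--random shuffle and the $q$--deformed
$k$--star transposition shuffle. All of these walks converge to the Mallows
measure. For a general list no formula is available for the eigenvalues or for
the macroscopic evolution of the deck. We prove that cutoff holds nonetheless, and
that it is governed, up to a logarithm, by the frequency of the least visited pair.

\subsection{History of the problem}

Diaconis and Ram \cite{DR} asked how the order of the updates affects the running
time of the Metropolis algorithm. For the Mallows measure they identified the
Metropolis moves with the generators of the Hecke algebra. This allowed them to
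diagonalize two systematic scans and to show that order $n^2$ moves suffice for
both. They conjectured the same order for the random scan, also known as the
biased card shuffle, and Benjamini, Berger, Hoffman and Mossel \cite{BBHM} proved
it. More than ten years later, Labb\'e and Lacoin \cite{LL} established cutoff for
the random scan, using monotonicity and the hydrodynamic limit of the asymmetric
exclusion process. Limit profiles were then obtained from exact formulas by Bufetov
and Nejjar \cite{BN} for the exclusion process and by Zhang \cite{Zhang} for the
whole deck.

A second line of work treats walks whose spectrum is known. Diaconis, Ram and
Simper \cite{DRS} bounded the mixing time of the walk induced by random
transvections. Axelrod-Freed, Brauner, Chiang, Commins and Lang \cite{ABCCL}
diagonalized the $q$--random--to--random shuffle. Arfaee and Wong \cite{AW} proved
that this shuffle, the short systematic scan and the $q$--deformed $k$--star
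shuffle all have total variation cutoff at $n/2$, with a window $O(\sqrt n)$. Their
upper bound is spectral, and their lower bound compares the walk with the Demazure
product. Their paper is our starting point.

One would like to know whether cutoff is a property of all such walks or only of
the solvable ones. Peres proposed that natural reversible chains have cutoff exactly
when the \emph{product condition} holds, that is, when the spectral gap times the
mixing time diverges. This is false in general \cite[Chapter~18]{LP}. Criteria of
this kind have been proved for birth and death chains \cite{DLP}, walks on trees
\cite{BHP}, chains with non-negative curvature \cite{Salez} and walks on abelian
groups \cite{BHS}. For the uniform measure on $S_n$, cutoff is known for a cyclic
sweep of adjacent transpositions \cite{NN} and for a class of inhomogeneous rates
\cite{TY}. For $q>1$ we know of no general criterion for walks on
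$\mathcal H_q(S_n)$ in the literature. Such a walk need not be reversible, and it
need not preserve the Bruhat order.

\subsection{Main results}

We fix $q>1$ and put $\theta=q^{-1}$. The Mallows measure is
$\pi(w)\propto q^{\ell(w)}$, where $\ell(w)$ counts the inversions of $w$. The
\emph{move at $j$} compares the cards in positions $j$ and $j+1$. It exchanges them
with probability $1$ if they are in increasing order, and with probability
$\theta$ otherwise.

\begin{definition}
A \emph{$b$--scan} is given by a random word $\omega$ in the letters
$1,\dots,n-1$ in which no letter occurs more than $b$ times. One step of the chain
$(W_t)$ draws an independent copy of $\omega$ and performs the corresponding moves
in order. We write
\[
 p_j=\PP(\omega\text{ contains }j),\qquad p_*=\min_j p_j,
\]
and we always assume $p_*>0$.
\end{definition}

Nothing else is assumed about the law of $\omega$. The random scan has $b=1$ and
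$p_j=1/(n-1)$. The three chains of \cite{AW} have $b=2$, and their $p_*$ is bounded
below in terms of $q$. Let $d(t)$ be the total variation distance to $\pi$ from the
worst starting state, and let $\tmix$ be the mixing time.

\begin{theorem}[Total variation cutoff]\label{T-cutoff}
Fix $q>1$ and $b\ge1$, and choose a $b$--scan on $S_n$ for each $n$.
\begin{enumerate}
\item If $p_*\tmix/\log n\to\infty$, the sequence has total variation cutoff.
\item If the sequence has total variation cutoff, then $p_*\tmix\to\infty$.
\end{enumerate}
\end{theorem}

The next result shows that $p_*$ plays the role of the spectral gap, so that the
condition in part~(2) is the product condition.

\begin{theorem}[Rate of convergence]\label{T-gap}
There are constants $c,C>0$, depending only on $q$, such that every $b$--scan
satisfies
\[
 d(t)\le\exp(Cn-c\,p_*t/b).
\]
If the scan is reversible, its absolute spectral gap lies between $c\,p_*/b$ and
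$Cp_*$.
\end{theorem}

The hypothesis of Theorem~\ref{T-cutoff}(1) can usually be checked without knowing
the mixing time.

\begin{corollary}\label{C-explicit}
For fixed $q>1$ and $b\ge 1$, a sequence of $b$--scans has cutoff whenever
\begin{equation}\label{eq:explicit}
 \frac1{\log n}\,\max_j\Bigl(\min(j,n-j)\,\frac{p_*}{p_j}\Bigr)\longrightarrow\infty .
\end{equation}
In particular, cutoff holds in each of the following cases.
\begin{enumerate}
\item The word $\omega$ is deterministic and contains every letter.
\item More generally, $\max_jp_j/p_*=o(n/\log n)$.
\item The word is a single letter, chosen with probability proportional to weights
that are sampled once, independently, from any law on $(0,\infty)$. Here cutoff
holds on events whose probability tends to one.
\end{enumerate}
\end{corollary}

Remark~\ref{rem:sharp} gives a $2$--scan with $\max_jp_j/p_*=n$ and no cutoff.

These results come from a non-asymptotic statement. It says that if the deck has
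even a small chance of being roughly reversed, then shortly afterwards it is fully
mixed. Let $w(i)$ be the position of card $i$, and set
\[
 \Delta(w)=2\max_{0\le a\le n}\#\{i\le a:\ w(i)\le n-a\}.
\]
This quantity vanishes only for the reversed deck.

\begin{theorem}\label{T-main}
There is a constant $C_0$, depending only on $q$, with the following property.
Consider a $b$--scan and a time $t$, and let
\[
 N=\min(n,\,p_*t/b),\qquad \delta\ge\Bigl(\frac{b+\log n}{N}\Bigr)^{1/5}.
\]
Suppose that
\begin{equation}\label{eq:hyp}
 \PP_{\id}\bigl(\Delta(W_t)\le\delta N/C_0\bigr)\ge C_0\delta .
\end{equation}
Then $d(t')\le C_0\delta$ for all $t'\ge(1+C_0\delta)t$. Moreover, \eqref{eq:hyp}
holds whenever $d(t)\le1-2C_0\delta$.
\end{theorem}

Theorem~\ref{T-main} also locates the cutoff. The number of inversions gives the
sharp lower bound for the three chains of \cite{AW}. It does so for every scan with
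comparable frequencies.

\begin{theorem}[Location of the cutoff]\label{T-location}
Fix $q>1$ and $b\ge1$, and consider a sequence of $b$--scans for which
$\max_jp_j/p_*$ is bounded. Let $t_\eta$ be the first time at which
$\E_{\id}\,\ell(W_t)\ge(1-\eta)\binom n2$. Then
\[
 \lim_{\eta\to0}\ \limsup_{n\to\infty}\ \Bigl|\frac{\tmix}{t_\eta}-1\Bigr|=0 .
\]
\end{theorem}

Finally, we compute the mixing time of every sweep that visits each pair once.

\begin{theorem}[Systematic scans in any order]\label{T-sweep}
Let $\omega$ be a fixed ordering of $1,\dots,n-1$. Put $\lambda(1)=0$, and let
$\lambda(j+1)-\lambda(j)$ be $1$ if $j$ precedes $j+1$ in $\omega$ and $-1$
otherwise. Set
\[
 t_\omega=\tfrac12\Bigl(n+\max_{1\le a\le n-1}|\lambda(a)-\lambda(n-a)|\Bigr).
\]
There are $c,C>0$, depending only on $q$, such that for integers $1\le k\le n/2$
and $r\ge0$,
\[
 d(t_\omega-k)\ge1-Ck\,\theta^{k/2},\qquad d(t_\omega+r)\le Cn^2e^{-cr}.
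\]
Hence there is cutoff at $t_\omega$ with a window of order at most $\log n$.
\end{theorem}

The odd--even sweep has $t_\omega=\lceil n/2\rceil$, and the left-to-right sweep has
$t_\omega=n-1$. Every ordering therefore needs asymptotically between $n^2/2$ and
$n^2$ moves, whatever the value of $q$. The first figure is optimal among all
schedules, because a move creates at most one inversion. By \cite{LL}, the random
scan in continuous time needs asymptotically $2n^2/(1-\theta)$ moves.

The proof of Theorem~\ref{T-main} has three parts. We first show that a deck in
which every card is close to its reversed position mixes quickly. We then show that
the time needed to make $\Delta$ small is concentrated. These two facts do not
suffice, since a deck with small $\Delta$ may still contain a few cards that are far
from their places. To rule such cards out, we cut time into independent blocks. If a
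card is far out of place at the end, then two of the blocks can be deleted so that
the remaining ones produce a large $\Delta$. The remaining blocks form a copy of the
same walk, run for a slightly shorter time, so concentration makes this unlikely.

\subsection{Organization}

Section~\ref{sec:background} introduces height functions and compares the product in
$\mathcal H_q(S_n)$ with the Demazure product. Section~\ref{sec:bounding} bounds the
distance to $\pi$ from a nearly reversed deck and proves Theorem~\ref{T-gap}.
Section~\ref{sec:concentration} contains the concentration estimate. In
Section~\ref{sec:upper} we carry out the deletion argument and prove
Theorem~\ref{T-main}. Section~\ref{sec:sweep} treats sweeps through their $\theta=0$
limit and proves Theorem~\ref{T-sweep}. Section~\ref{sec:cutoff} completes the proofs
of the cutoff results and states what remains open.

\section{Background and Preliminaries}\label{sec:background}

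Throughout, $C$, $C_i$ and $c_i$ denote positive constants depending only on $q$.
The value of $C$ may change from line to line. From now on the letter $c$ without a
subscript is a position in the deck. We write $[a]=\{1,\dots,a\}$, and $w_0$ is the
reversal $i\mapsto n+1-i$.

\subsection{Metropolis moves and the Iwahori--Hecke algebra}

We use the normalized basis $(T_w)_{w\in S_n}$ of $\mathcal H_q(S_n)$, which is
written $\widetilde T_w$ in \cite{DR,AW}. With $s_j=(j\ j+1)$ and $T_j=T_{s_j}$,
\begin{equation}\label{eq:hecke}
 T_jT_w=\begin{cases}T_{s_jw},&\ell(s_jw)>\ell(w),\\
 \theta T_{s_jw}+(1-\theta)T_w,&\ell(s_jw)<\ell(w).\end{cases}
\end{equation}
The same rule, with $ws_j$ in place of $s_jw$, gives $T_wT_j$. The element $T_w$ is
the product of the $T_j$ along any reduced word for $w$. Left multiplication by $T_j$
is the move at $j$ \cite[Theorem~4.3]{DR}.

We identify a signed measure $\mu$ on $S_n$ with $\sum_w\mu(w)T_w$ and put
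$\|\mu\|=\sum_w|\mu(w)|$. A product of probability measures is a probability measure,
so this norm is submultiplicative. Pairing $w$ with $s_jw$, or with $ws_j$, shows that
$\mu\pi=\pi\mu=\pi$ for every probability measure $\mu$. The map
$T_w\mapsto T_{w_0ww_0}$ is an automorphism that fixes $\pi$.

A scan with word $\omega=(j_1,\dots,j_k)$ corresponds to the element
$X=\E[T_{j_k}\cdots T_{j_1}]$. Started from $x$, the chain has law $X^tT_x$ at time
$t$. We may sample it by drawing $y$ from $X^t$ and then drawing from $T_yT_x$. For
each $a$, the set $W_t([a])$ of positions of the $a$ smallest cards is itself a Markov
chain.

\subsection{Distances and cutoff}

We set
\[
 d(t)=\tfrac12\max_x\|X^tT_x-\pi\|,\qquad
 \tmix(\varepsilon)=\min\{t:d(t)\le\varepsilon\},\qquad \tmix=\tmix(1/4).
\]
The function $d$ is non-increasing. A sequence of chains has \emph{cutoff} if
$\tmix(\varepsilon)/\tmix\to1$ for every $\varepsilon\in(0,1)$. For a $b$--scan we use
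the abbreviations
\[
 \tau=\lceil b/p_*\rceil,\qquad \rho=30\log_qn+2b .
\]

\subsection{Height functions}

For $0\le a,c\le n$, define
\[
 h_w(a,c)=\#\{i\le a:w(i)>c\},\qquad
 H_w(a,c)=\bigl|w([a])\,\triangle\,[c]\bigr|=2h_w(a,c)+c-a .
\]
The following properties are immediate.
\begin{itemize}
\item[(H1)] $H_w(a,c)$ changes by $\pm1$ when $a$ or $c$ changes by $1$, and
\[
 |a-c|=H_{\id}(a,c)\le H_w(a,c)\le H_{w_0}(a,c)=n-|a+c-n| .
\]
\item[(H2)] The move at $j$ changes only the entries $H_w(a,j)$, each by at most $2$.
\item[(H3)] $H_{w_0ww_0}(a,c)=H_w(n-a,n-c)$.
\end{itemize}

Call the pair $(a,c)$ \emph{open} for $w$ if some card $\le a$ has position $\le c$
and some card $>a$ has position $>c$. The numbers of cards of these two kinds are
$a-h_w(a,c)$ and $n-c-h_w(a,c)$, and
\begin{equation}\label{eq:defect}
 H_{w_0}(a,c)-H_w(a,c)=2\min\bigl(a-h_w(a,c),\ n-c-h_w(a,c)\bigr).
\end{equation}
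Thus $(a,c)$ is open if and only if $H_w(a,c)\neq H_{w_0}(a,c)$, and in that case
$n-H_w(a,c)\ge|a+c-n|+2$. Put
\[
 D_a(w)=\max\{n-H_w(a,c):(a,c)\text{ is open for }w\},\qquad D(w)=\max_aD_a(w),
\]
with $\max\emptyset=0$. In this notation,
\[
 \Delta(w)=\max_a\bigl(n-H_w(a,n-a)\bigr)\le D(w)\le n .
\]
A single card far from its reversed position makes $D$ large, but need not make
$\Delta$ large.

\subsection{The motion of the smallest card}

Under the move at $j$, card $1$ follows the kernel $Q_j$ on $[n]$ given by
\[
 Q_j(j,j+1)=1,\qquad Q_j(j+1,j)=\theta,\qquad Q_j(j+1,j+1)=1-\theta,
\]
and by the identity elsewhere. This kernel is reversible with respect to
$\nu(l)=(1-\theta)\theta^{n-l}/(1-\theta^n)$, which is the law of $w(1)$ under $\pi$.
Note that $\nu([c])\le\theta^{n-c}$. For a probability measure $\mu$, let $Q_\mu$ be
the kernel of card $1$ under left multiplication by $\mu$. Define
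\[
 g_w^a(l)=\theta^{h_w(a,l)}-\theta^{h_w(a,l-1)}
         =(1-\theta)\,\theta^{h_w(a,l)}\,\one\{l\in w([a])\}.
\]
The next lemma is a form of the exponential transform of G\"artner \cite{Gartner} and
of the duality of Sch\"utz \cite{Schutz}.

\begin{lemma}\label{lem:duality}
If $z$ has law $\mu T_x$, then
\begin{equation}\label{eq:duality}
 \E\,\theta^{h_z(a,c)}=\theta^a+\sum_lg_x^a(l)\,Q_\mu(l,[c]).
\end{equation}
Moreover,
\begin{equation}\label{eq:special}
 Q_{T_y}(l,[c])=\theta^{h_y(l,c)}\one\{y(l)\le c\},\qquad
 \E_\pi\,\theta^{h_w(a,c)}=\theta^a+(1-\theta^a)\,\nu([c]).
\end{equation}
\end{lemma}

\begin{proof}
The move at $j$ can change $g_w^a$ only at $j$ and $j+1$. Write $1$ for a card
$\le a$ and $0$ for any other card, and let $F=(1-\theta)\theta^{h_w(a,j+1)}$. When
positions $j,j+1$ read $00$, $10$, $01$, $11$, the pair $(g_w^a(j),g_w^a(j+1))$ equals
$(0,0)$, $(F,0)$, $(0,F)$, $(\theta F,F)$, respectively. In each case the expectation
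of the row vector $g^a$ after the move is $g_w^aQ_j$. Hence $\E g_z^a=g_x^aQ_\mu$, and
summing over $[c]$ gives \eqref{eq:duality}.

Taking $\mu=\pi$ gives the second formula in \eqref{eq:special}. Taking $x=\id$ and
$\mu=T_y$ gives
\[
 \theta^{h_y(a,c)}=\theta^a+(1-\theta)\sum_{l\le a}\theta^{a-l}Q_{T_y}(l,[c]).
\]
Therefore $(1-\theta)Q_{T_y}(a,[c])=\theta^{h_y(a,c)}-\theta^{1+h_y(a-1,c)}$, which is
the first formula.
\end{proof}

\subsection{Comparison with the Demazure product}

At $\theta=0$ the product $T_yT_x$ is a single permutation, the Demazure product,
whose height function is $\min_l\bigl(H_x(a,l)+H_y(l,c)\bigr)$; see \cite{CP,Defant}.
For $\theta>0$ the same formula holds up to a logarithmic error. The easy inequality
is the height function version of the comparison used in \cite{AW}. Approximate
variational formulas of a related kind appear in the work of Aggarwal, Corwin and
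Hegde \cite{ACH} on the colored exclusion process. We need a version that keeps track
of open pairs.

\begin{lemma}\label{lem:product}
Let $z$ have law $T_yT_x$. Then, for all $a,l,c$,
\begin{equation}\label{eq:triangle}
 H_z(a,c)\le H_x(a,l)+H_y(l,c).
\end{equation}
With probability at least $1-n^{-10}$, both of the following hold for all $a,c$.
\begin{enumerate}
\item There is an $l$ with $H_x(a,l)+H_y(l,c)\le H_z(a,c)+\rho$.
\item If $(a,c)$ is open for $z$ and $H_z(a,c)\le n-\rho$, this $l$ can be chosen so
that $(a,l)$ is open for $x$ and $(l,c)$ is open for $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:hecke}, $z=y'x$, where $y'$ is the product of a subword of a reduced word
for $y$. Thus $y'\le y$ in the Bruhat order, which is equivalent to $h_{y'}\le h_y$
\cite[Theorems~2.1.5 and~2.2.2]{BB}. The triangle inequality for symmetric differences
gives $H_z(a,c)\le H_x(a,l)+H_{y'}(l,c)$, and \eqref{eq:triangle} follows.

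Fix $(a,c)$. Let $B$ be the minimum of $n$ and of the sums $H_x(a,l)+H_y(l,c)$ over
those $l$ for which both pairs are open. We claim that
\begin{equation}\label{eq:moment}
 \E\bigl[\theta^{H_z(a,c)/2};\ (a,c)\text{ open for }z\bigr]\le n\,\theta^{B/2}.
\end{equation}
By (H3) we may assume $a+c\le n$. Then $(a,c)$ is open exactly when $h_z(a,c)<a$, and
in that case $\theta^{h_z(a,c)}-\theta^a\ge(1-\theta)\theta^{h_z(a,c)}$. By
Lemma~\ref{lem:duality}, the left side of \eqref{eq:moment} is at most
\[
 \sum_{l\in x([a]),\ y(l)\le c}\theta^{(H_x(a,l)+H_y(l,c))/2}.
\]
Every $l$ in this sum has $h_x(a,l)<a$ and $h_y(l,c)<l$. If $(a,l)$ is not open for
$x$, then $h_x(a,l)=n-l$, while always $h_y(l,c)\ge l-c$. If $(l,c)$ is not open for
$y$, then $h_y(l,c)=n-c$. In both cases $h_x(a,l)+h_y(l,c)\ge n-c$, and so
$H_x(a,l)+H_y(l,c)\ge2n-a-c\ge n$. Every term is therefore at most $\theta^{B/2}$,
which proves \eqref{eq:moment}.

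By Markov's inequality and a union bound, with probability at least
$1-n^3\theta^{\rho/2}\ge1-n^{-10}$, every pair that is open for $z$ satisfies
$H_z(a,c)>B-\rho$. This gives (2). For (1), the choices $l=0$ and $l=n$ show that
$\min_l(H_x(a,l)+H_y(l,c))\le H_{w_0}(a,c)\le n$. This minimum is therefore at most
$B$, and it is at most $H_z(a,c)$ when $(a,c)$ is not open.
\end{proof}

\section{Bounding the distance from a nearly reversed deck}\label{sec:bounding}

From now on $X$ is a $b$--scan and $Q=Q_X$. The goal of this section is to show that
the chain started at $x$ mixes in $O(\tau(D(x)+\log n))$ steps.

\subsection{One card}

The proof of the first lemma follows that of the detectability lemma in \cite{AAV}.

\begin{lemma}\label{lem:onecard}
If $\nu(f)=0$, then $\|Qf\|_{L^2(\nu)}\le e^{-c_1/\tau}\|f\|_{L^2(\nu)}$.
\end{lemma}

\begin{proof}
All norms in this proof are those of $L^2(\nu)$. Write $Q_j=I-(1+\theta)\Pi_j$. Then
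$\Pi_j$ is an orthogonal projection, $\Pi_i\Pi_j=0$ for $|i-j|\ge2$, and
\[
 \|\Pi_jf\|^2=\frac{\nu(j)}{1+\theta}\bigl(f(j+1)-f(j)\bigr)^2 .
\]
We have
$\sqrt{\nu(l)}\,|f(l)-f(n)|\le\sum_{j\ge l}\theta^{(j-l)/2}\sqrt{\nu(j)}\,|f(j+1)-f(j)|$,
so Young's inequality gives
\begin{equation}\label{eq:hardy}
 \|f\|^2\le\|f-f(n)\|^2\le C\sum_j\|\Pi_jf\|^2 .
\end{equation}

Fix a word $\omega$ with kernel $Q_\omega$, and list its letters $i_1,\dots,i_k$ in the
order in which they act on $f$. Put $f_0=f$, $f_r=Q_{i_r}f_{r-1}$ and
$e_r=\|\Pi_{i_r}f_{r-1}\|$. Then
\[
 \|f\|^2-\|Q_\omega f\|^2=(1-\theta^2)\sum_re_r^2 .
\]
Suppose that the letter $j$ first occurs at index $r_0$. Applying $\Pi_j$ to the
identity $f=f_{r_0-1}+(1+\theta)\sum_{r<r_0}\Pi_{i_r}f_{r-1}$ gives
$\|\Pi_jf\|\le2\sum_{r:|i_r-j|\le1}e_r$. This sum has at most $3b$ terms, and each $r$
appears for at most three values of $j$. By Cauchy--Schwarz,
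\[
 \sum_j\one\{\omega\text{ contains }j\}\,\|\Pi_jf\|^2\le36\,b\sum_re_r^2 .
\]
Averaging over $\omega$ and using $\|Qf\|^2\le\E\|Q_\omega f\|^2$, we obtain
\[
 \|f\|^2-\|Qf\|^2\ge\frac{(1-\theta^2)p_*}{36\,b}\sum_j\|\Pi_jf\|^2 .
\]
The lemma follows from \eqref{eq:hardy}.
\end{proof}

\subsection{Open pairs}

Put $\varphi_w(a,c)=q^{(n-H_w(a,c))/2}=q^{(n+a-c)/2}\,\theta^{h_w(a,c)}$. By (H1),
$\varphi_w\ge\varphi_{w_0}\ge1$.

\begin{lemma}\label{lem:tails}
Suppose that $D_a(x)\le k$, and let $\varepsilon_r=(k+1)\,q^{k/2}e^{-c_1r/\tau}$. Then,
for all $c$ and all $u>0$,
\begin{align}
 \bigl|\E_x\varphi_{W_r}(a,c)-\E_\pi\varphi_w(a,c)\bigr|&\le C\varepsilon_r,
 \label{eq:mean}\\
 \PP_x\bigl(D_a(W_r)\ge u\bigr)&\le C(u+1)\,\theta^{u/2}(1+\varepsilon_r),
 \label{eq:tail}\\
 \pi(D_a\ge u)&\le C(u+1)\,\theta^{u/2}.\label{eq:pitail}
\end{align}
\end{lemma}

\begin{proof}
Write $g=g_x^a$ and $f=\one_{[c]}-\nu([c])$. By Lemmas~\ref{lem:duality}
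and~\ref{lem:onecard},
\[
 \bigl|\E_x\theta^{h_{W_r}(a,c)}-\E_\pi\theta^{h_w(a,c)}\bigr|
 =\Bigl|\sum_lg(l)\,Q^rf(l)\Bigr|
 \le\Var_\nu(g/\nu)^{1/2}\,e^{-c_1r/\tau}\,\theta^{(n-c)/2}.
\]
Since $(1-\theta)\theta^{n-l}$ is a constant multiple of $\nu(l)$,
\[
 \Var_\nu(g/\nu)\le C\sum_lq^{n-l}\bigl(g(l)-(1-\theta)\theta^{n-l}\bigr)^2 .
\]
If $|a+l-n|>k$, then neither $(a,l-1)$ nor $(a,l)$ is open, so
$g(l)=g^a_{w_0}(l)=(1-\theta)\theta^{n-l}\one\{l>n-a\}$. These $l$ contribute at most
$C\theta^a$ in total. For each of the at most $2k+1$ other values of $l$ we have
$n-H_x(a,l)\le k$. Hence $q^{n-l}g(l)^2\le\theta^aq^{n-H_x(a,l)}\le\theta^aq^k$, and
also $\theta^{n-l}\le\theta^aq^k$. Thus $\Var_\nu(g/\nu)\le C(k+1)q^k\theta^a$.
Multiplying the first display by $q^{(n+a-c)/2}$ proves \eqref{eq:mean}.

If $a+c\le n$, then \eqref{eq:special} gives
\[
 \E_\pi\varphi_w(a,c)-\varphi_{w_0}(a,c)\le q^{(n+a-c)/2}\theta^{n-c}\le1 .
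\]
By (H3), the bound $1$ also holds when $a+c>n$. If $(a,c)$ is open for $w$ and
$n-H_w(a,c)\ge u$, then
\[
 \varphi_w(a,c)-\varphi_{w_0}(a,c)\ge(1-\theta)\varphi_w(a,c)
 \ge(1-\theta)\,q^{\max(u,\,|a+c-n|)/2}.
\]
Markov's inequality and a sum over $c$ now give \eqref{eq:tail} and \eqref{eq:pitail}.
\end{proof}

\subsection{Two consecutive cards}

Fix $1\le j\le n-1$, and put
\[
 G(w)=2+\max\bigl(D_{j-1}(w),D_{j+1}(w)\bigr).
\]
This quantity is unchanged when cards $j$ and $j+1$ are exchanged. It also satisfies
$D_j\le G$. Indeed, let $(j,c)$ be open. If $(j-1,c)$ or $(j+1,c)$ is open, we use
(H1). Otherwise the positions in $[c]$ hold exactly the cards $j,j+2,\dots,n$, and
$H_w(j,c)=n-2$. By \eqref{eq:tail}, there is an integer $C_1$ such that
\begin{equation}\label{eq:return}
 \PP_x\bigl(G(W_r)\ge u\bigr)\le C\theta^{u/4}
 \qquad\text{for all }u\ge0\text{ and }r\ge C_1\tau G(x).
\end{equation}

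\begin{lemma}\label{lem:cross}
There is an integer $C_2\ge C_1$ such that, for every $x$, some time
$r\le C_2\tau G(x)$ satisfies $\PP_x\bigl(W_r(j)>W_r(j+1)\bigr)\ge c_2$.
\end{lemma}

\begin{proof}
Fix an integer $u$, depending only on $q$, for which the right side of
\eqref{eq:return} is at most $\frac12$. By the Markov property at time
$C_1\tau G(x)$, it is enough to treat a starting state $y$ with $G(y)\le u$ and the
time $r=C_3\tau$, where $C_3\ge C_1u$ is a large integer. Let
\[
 \Psi(w)=\sum_{c:\,|j+c-n|\le u}\varphi_w(j,c)
 \bigl(\one\{w(j+1)\le c\}-\one\{w(j)\le c\}\bigr).
\]

\emph{The mean.} The difference $H_w(a,c)-H_w(a-1,c)$ is $-1$ if $w(a)\le c$ and $1$
otherwise. Hence the summand indexed by $c$, multiplied by $1-\theta$, equals
\[
 \sqrt\theta\,\bigl(\varphi_w(j-1,c)+\varphi_w(j+1,c)\bigr)-(1+\theta)\varphi_w(j,c).
\]
By \eqref{eq:special}, the function $a\mapsto\E_\pi\varphi_w(a,c)$ is a linear
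combination of $q^{a/2}$ and $q^{-a/2}$, so $\E_\pi\Psi=0$. Since $D_{j-1}(y)$,
$D_j(y)$ and $D_{j+1}(y)$ are at most $u$, \eqref{eq:mean} gives
$|\E_y\Psi(W_r)|\le\frac18$ when $C_3$ is large.

\emph{The second moment.} For a $j$--element set $A\subseteq[n]$, let $\area(A)$ count
the pairs $l<l'$ with $l\in A$ and $l'\notin A$. Under $\pi$, the probability that
$w([j])=A$ is proportional to $\theta^{\area(A)}$. The number of sets of area $k$ is at
most the number of partitions of $k$, which is $e^{O(\sqrt k)}$.

If $l<l'$ is such a pair for $A=y([j])$, then $(j,l)$ and $(j,l'-1)$ are open for $y$.
So $\area(y([j]))\le(2u+1)^2$, and $y([j])$ has stationary probability at least $1/C$.
The law of $W_r([j])$ is therefore at most $C$ times the stationary law. By
\eqref{eq:defect}, each factor $\varphi_w(j,c)$ in $\Psi$ is at most
$q^{u/2+\sqrt{\area(w([j]))}}$. Consequently
\[
 \E_y\Psi(W_r)^2\le C\sum_{k\ge0}e^{O(\sqrt k)}\theta^k\le C .
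\]

\emph{Conclusion.} Let $\mathcal E=\{W_r(j)>W_r(j+1)\}$. We may assume
$\PP_y(\mathcal E)\le\frac14$. Outside $\mathcal E$, every term of $\Psi(W_r)$ is
non-positive. If in addition $G(W_r)\le u$, then $\Psi(W_r)\le-1$, because the pair
$(j,W_r(j))$ is open and so appears in the sum. By \eqref{eq:return} this happens with
probability at least $\frac14$. Hence $\E_y[\Psi(W_r);\mathcal E]\ge\frac18$, and
Cauchy--Schwarz gives $\PP_y(\mathcal E)\ge1/C$.
\end{proof}

We now pass from two cards to the whole deck. The argument is a path coupling in the
sense of Bubley and Dyer \cite{BD}, carried out by multiplication on the right.

\begin{proposition}\label{prop:finish}
For all $x$ and $t$,
\[
 \|X^tT_x-\pi\|\le Cn^2\exp\bigl(D(x)-c_3t/\tau\bigr).
\]
\end{proposition}

\begin{proof}
For a probability measure $\mu$ we have $\mu-\pi=\sum_w\pi(w)\,\mu(1-T_w)$. For a
reduced word,
$1-T_{j_1}\cdots T_{j_k}=\sum_r(1-T_{j_r})T_{j_{r+1}}\cdots T_{j_k}$. Therefore
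\begin{equation}\label{eq:path}
 \|\mu-\pi\|\le n^2\max_j\|\mu(1-T_j)\| .
\end{equation}

Fix $j$. If $x(j)>x(j+1)$, then $T_x(1-T_j)=-\theta\,T_{xs_j}(1-T_j)$ and
$G(xs_j)=G(x)$. We may therefore assume $x(j)<x(j+1)$, so that
$T_x(1-T_j)=T_x-T_{xs_j}$.

Call a move a \emph{collision} if it acts on the cards $j$ and $j+1$. Let
$\widehat W$ be the chain that does nothing at collisions and otherwise follows the
Metropolis rule. Let $\kappa_t$ be its number of collisions in the first $t$ steps. A
move that is not a collision acts in the same way on $x$ and on $xs_j$. By
\eqref{eq:hecke}, a collision multiplies $T_x-T_{xs_j}$ by $-\theta$. It follows that
\[
 X^tT_x(1-T_j)=\E_x\bigl[(-\theta)^{\kappa_t}\,T_{\widehat W_t}(1-T_j)\bigr],
 \qquad\text{so}\qquad
 \|X^tT_x(1-T_j)\|\le2\,\E_x\theta^{\kappa_t}.
\]

Put $r=r(x)=C_2\tau G(x)$. The chains $W$ and $\widehat W$ agree until the first
collision, and the two cards can change order only at a collision. By
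Lemma~\ref{lem:cross}, $\PP_x(\kappa_r\ge1)\ge c_2$. The function $G$ depends only on
the sets $w([j-1])$ and $w([j+1])$, which evolve in the same way in both chains. So
$G(\widehat W_r)$ satisfies \eqref{eq:return}. For a small $\alpha\in(0,1)$ depending
only on $q$, we get
\[
 \E_x\bigl[\theta^{\kappa_r}e^{\alpha G(\widehat W_r)}\bigr]
 \le1-c_2(1-\theta)+\E_x\bigl[e^{\alpha G(\widehat W_r)}-1\bigr]\le1 .
\]
We claim that $\E_x\theta^{\kappa_t}\le\exp\bigl(\alpha G(x)-\alpha t/(C_2\tau)\bigr)$
for all $t$ and all such $x$. This is trivial for $t\le r$. For $t>r$, the Markov
property and induction on $t$ give
\[
 \E_x\theta^{\kappa_t}
 \le\E_x\bigl[\theta^{\kappa_r}e^{\alpha G(\widehat W_r)}\bigr]
     e^{-\alpha(t-r)/(C_2\tau)}
 \le e^{\alpha G(x)-\alpha t/(C_2\tau)} .
\]
Since $G\le D+2$, the proposition follows from \eqref{eq:path}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-gap}]
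The bound on $d(t)$ follows from Proposition~\ref{prop:finish}, because $D\le n$ and
$\tau\le2b/p_*$. Letting $t\to\infty$ shows that every non-trivial eigenvalue has
modulus at most $e^{-c_3/\tau}$. For the upper bound on the gap, choose $j$ with
$p_j=p_*$ and take the test function $\one\{w(1)\le j\}$. Its Dirichlet form is at most
$p_*\nu([j])$, and its variance is at least $(1-\theta)\nu([j])$.
\end{proof}

\section{Concentration of the sorting time}\label{sec:concentration}

Inequalities between height functions are understood to hold at every pair $(a,c)$.
The following consequence of Lemma~\ref{lem:product} takes the place of monotonicity.

\begin{lemma}\label{lem:monotone}
Let $r\ge0$.
\begin{enumerate}
\item For every $x$, $\ \PP_x(H_{W_r}\ge H_x-\rho)\ge1-n^{-10}$. On this event,
$\Delta(W_r)\le\Delta(x)+\rho$.
\item If $H_{x'}\ge H_x-\rho$, there is a coupling of $z\sim X^rT_x$ and
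$z'\sim X^rT_{x'}$ such that $\Delta(z')\le\Delta(z)+2\rho$ with probability at least
$1-n^{-10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $y$ from $X^r$. Part (1) follows from Lemma~\ref{lem:product}(1), since (H1) gives
$H_x(a,l)+H_y(l,c)\ge H_x(a,l)+|l-c|\ge H_x(a,c)$. For part (2), use the same $y$ for
$z$ and $z'$. By Lemma~\ref{lem:product}(1) for $z'$ and \eqref{eq:triangle} for $z$,
with the stated probability,
\[
 H_{z'}(a,c)\ge\min_l\bigl(H_x(a,l)+H_y(l,c)\bigr)-2\rho\ge H_z(a,c)-2\rho
 \qquad\text{for all }a,c.\qedhere
\]
\end{proof}

Aldous \cite{Aldous} showed that the hitting time of an increasing Markov process is
concentrated when no single transition has much effect on the expected remaining time.
We adapt his martingale argument. Averaging over the target level makes the effect of
one step small, and grouping steps into stages deals with the moves that go backwards.

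Fix a time $t_1$ and a number $m$ with $\rho\le m\le\min(n,t_1)$. Let $\psi$ be $0$ on
$[0,m]$, equal to $1$ on $[2m,\infty)$, and linear in between. Set
\begin{equation}\label{eq:S}
 S=\sum_{r=0}^{t_1-1}\psi\bigl(\Delta(W_r)\bigr).
\end{equation}

\begin{proposition}\label{prop:variance}
From any starting state, $\Var(S)\le C\,t_1^2\rho/m$.
\end{proposition}

\begin{proof}
For $0\le t\le t_1$, let
\[
 V_t(x)=\sum_{r=0}^{t_1-t-1}\E_x\psi\bigl(\Delta(W_r)\bigr),\qquad U_t=V_t(W_t).
\]
Then $Y_t=\sum_{r<t}\psi(\Delta(W_r))+U_t$ is a martingale with $Y_0=\E S$ and
$Y_{t_1}=S$. Put $J=\lceil3t_1\rho/m\rceil$, so that
$t_1/n\le J\le4t_1\rho/m\le4t_1$. We have $0\le V_t-V_{t+1}\le1$. Since $\psi$ is
non-decreasing and $1/m$--Lipschitz, Lemma~\ref{lem:monotone}(2) gives
\begin{equation}\label{eq:lipschitz}
 H_{x'}\ge H_x-\rho\quad\Longrightarrow\quad V_t(x')\le V_t(x)+J .
\end{equation}
By (H2), one step changes each height by at most $2b\le\rho$. Hence
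$U_{t+1}\ge U_t-J-1$.

Let $\sigma_0=0$. While $\sigma_i<t_1$, let $\sigma_{i+1}$ be the first $t>\sigma_i$ at
which $U_t\le U_{\sigma_i}-J$ or $t=\min(\sigma_i+J,t_1)$. Let $I\le t_1$ be the number
of these stages, and let $\xi_i=U_{\sigma_{i+1}}-U_{\sigma_i}$. Then
$-3J\le\xi_i\le t_1\le nJ$. If $\xi_i>J$, the stage ends at the time
$\min(\sigma_i+J,t_1)$, which is known at time $\sigma_i$. By
Lemma~\ref{lem:monotone}(1) and \eqref{eq:lipschitz}, the event $\xi_i>J$ has
probability at most $n^{-10}$ given the past at time $\sigma_i$. The increment of $Y$
over the stage differs from $\xi_i$ by at most $J$, so its conditional second moment is
at most $CJ^2$. Orthogonality of martingale increments gives
\[
 \Var(S)\le CJ^2\,\E I .
\]

It remains to count the stages. At most $t_1/J+1$ of them have $\xi_i>-J$. Since
$\sum_i\xi_i=-U_0\ge-t_1$, the number of the others is at most
\[
 \frac1J\Bigl(t_1+\sum_i\max(\xi_i,0)\Bigr)
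 \le\frac{2t_1}J+1+n\,\#\{i:\xi_i>J\}.
\]
Thus $\E I\le3t_1/J+2+n^{-9}\,\E I$. So $\E I\le Ct_1/J$ and $\Var(S)\le CJt_1$.
\end{proof}

\section{Total variation upper bound}\label{sec:upper}

\subsection{Deleting two blocks}

The next lemma is deterministic. One may think of $k_0,\dots,k_L$ as a path through the
deck, in which the $i$th step costs $v_i$. If the path pauses or turns around, we
shorten it at that place. If it does neither, we shorten it at both ends.

\begin{lemma}\label{lem:delete}
Let $L\ge4$, $M>0$ and $x_1,\dots,x_L\in S_n$. Suppose that
$k_0,\dots,k_L\in\{0,\dots,n\}$ and real numbers $v_1,\dots,v_L$ satisfy
\[
 k_0+k_L=n,\qquad v_i\ge\max\bigl(M,\,H_{x_i}(k_{i-1},k_i)\bigr),\qquad
 \sum_iv_i\le n+\frac M4 .
\]
Then one of the $L$ pairs $\{1,2\},\dots,\{L-1,L\},\{L,1\}$ has the following property.
If the two corresponding factors are deleted from $T_{x_L}\cdots T_{x_1}$, every $z$ in
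the support of the remaining product has $\Delta(z)\ge M/4$.
\end{lemma}

\begin{proof}
Put $e_i=k_i-k_{i-1}$, so that $v_i\ge|e_i|$ by (H1). For $1\le i<L$, let
\[
 \gamma_i=v_i+v_{i+1}-|e_i+e_{i+1}| .
\]

\emph{Case 1: $\gamma_i\ge M/2$ for some $i$.} Delete the factors $i$ and $i+1$. Apply
\eqref{eq:triangle} repeatedly, and use (H1) to pass from $k_{i-1}$ to $k_{i+1}$. This
gives
\[
 H_z(k_0,n-k_0)\le\sum_rv_r-\gamma_i\le n-\frac M4 .
\]

\emph{Case 2: $\gamma_i<M/2$ for all $i$.} Since
$\gamma_i\ge(v_i-|e_i|)+(v_{i+1}-|e_{i+1}|)$, we have $|e_i|>M/2$ for every $i$. All the
$e_i$ have the same sign, because a change of sign would give
$\gamma_i\ge2\min(|e_i|,|e_{i+1}|)>M$. Delete the factors $1$ and $L$. We have
$n-k_1-k_{L-1}=e_L-e_1$, so \eqref{eq:triangle} and (H1) give
\[
 H_z(k_1,n-k_1)\le\sum_{r=2}^{L-1}v_r+|e_L-e_1|
 \le\sum_rv_r-2\min(|e_1|,|e_L|)\le n-\frac{3M}4 .\qedhere
\]
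\end{proof}

\subsection{From a roughly reversed deck to equilibrium}

\begin{proof}[Proof of Theorem~\ref{T-main}]
Either hypothesis forces $\delta\le1/C_0$. Taking $C_0$ large, we may assume that
$\delta$ is smaller than any given constant depending on $q$. The other constants below
do not depend on $C_0$. Set
\[
 L=\lfloor1/\delta\rfloor,\qquad s=\Bigl\lceil\frac t{L-6}\Bigr\rceil,\qquad
 t_1=(L-2)s,\qquad M=c_4\delta N,\qquad m=\frac M{12},
\]
where $c_4\le\frac12$ satisfies $q^{c_4/2}\le e^{c_1/4}$. The assumption on $\delta$
gives $\min(n,t)\ge N\ge\delta^{-5}$ and $\rho\le C\delta^5N$. For small $\delta$ we
therefore have
\[
 L\rho\le\frac m2,\qquad m\le\min(n,t_1),\qquad Ln^{-10}\le\delta^2,\qquad
 \frac s\tau\ge\frac{\delta N}2,\qquad t+4s\le t_1\le\frac s\delta .
\]

\emph{Step 1: at time $t_1$, $\Delta$ is small with high probability.} Start the chain
at the identity and define $S$ by \eqref{eq:S}. By Proposition~\ref{prop:variance} and
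Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
 \PP\bigl(|S-\E S|\ge s\bigr)\le C\delta^{-2}\rho/m\le C\delta^2 .
\end{equation}
For each $r\ge t$, Lemma~\ref{lem:monotone}(1) gives
$\PP(\Delta(W_t)\le m/2,\ \Delta(W_r)>m)\le n^{-10}$. By Markov's inequality, the event
$\{\Delta(W_t)\le m/2,\ S>t+s\}$ has probability at most $t_1n^{-10}/s\le\delta^2$. If
$C_0\ge24/c_4$, then \eqref{eq:hyp} shows that
$\PP(S\le t+s)\ge C_0\delta-\delta^2$. Comparing with \eqref{eq:cheb}, we find
$\E S\le t+2s$.

Similarly, $\PP(\Delta(W_r)<2m,\ \Delta(W_{t_1})\ge3m)\le n^{-10}$ for each $r<t_1$. So
the event $\{\Delta(W_{t_1})\ge3m,\ S<t_1-s\}$ has probability at most $\delta^2$. Since
$t_1-s\ge\E S+s$, a second use of \eqref{eq:cheb} gives
\begin{equation}\label{eq:step1}
 \PP_{\id}\bigl(\Delta(W_{t_1})\ge M/4\bigr)\le C\delta^2 .
\end{equation}

\emph{Step 2: open pairs of a block have large height.} Let $x_1,\dots,x_L$ be
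independent with law $X^s$. By \eqref{eq:tail} with $k=n$ and a sum over $a$,
\[
 \PP\bigl(D(x_i)\ge n-M\bigr)\le Cn^3\bigl(\theta^{n/4}+q^{M/2}e^{-c_1s/\tau}\bigr)
 \le Cn^3\bigl(\theta^{n/4}+e^{-c_1\delta N/4}\bigr)\le n^{-10}.
\]
The last inequality uses $n\ge\delta N\ge\delta^{-4}\log n$. Outside this event, every
pair that is open for $x_i$ has $H_{x_i}>M$.

\emph{Step 3: at time $Ls$, $D$ is small with high probability.} Let $z_0$ be any
starting state, and draw $z_i$ from $T_{x_i}T_{z_{i-1}}$ for $i=1,\dots,L$. Then $z_L$
has law $X^{Ls}T_{z_0}$. Except on an event of probability $2Ln^{-10}$, the conclusions
of Step~2 and of Lemma~\ref{lem:product} hold for every $i$. Suppose that they do, and
that $D(z_L)\ge\rho$.

There is then a pair $(a,k_L)$, open for $z_L$, with $H_{z_L}(a,k_L)\le n-\rho$.
Lemma~\ref{lem:product}(2) provides $k_{L-1}$ such that $(a,k_{L-1})$ is open for
$z_{L-1}$, the pair $(k_{L-1},k_L)$ is open for $x_L$, and
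\[
 H_{z_{L-1}}(a,k_{L-1})+H_{x_L}(k_{L-1},k_L)\le H_{z_L}(a,k_L)+\rho .
\]
By Step~2, $H_{x_L}(k_{L-1},k_L)>M\ge\rho$. Hence $H_{z_{L-1}}(a,k_{L-1})\le n-\rho$,
and the argument can be repeated. We obtain $k_0,\dots,k_L$ such that the numbers
$v_i=H_{x_i}(k_{i-1},k_i)$ exceed $M$ and, by (H1),
\[
 |a-k_0|+\sum_iv_i\le H_{z_L}(a,k_L)+L\rho\le n-|a+k_L-n|+\frac M4 .
\]
Add $|a-k_0|$ to $v_1$ and $|a+k_L-n|$ to $v_L$, and then replace $k_0$ by $a$ and $k_L$
by $n-a$. By (H1), the hypotheses of Lemma~\ref{lem:delete} are satisfied.

For each of the $L$ pairs in that lemma, draw a permutation from the product of the
remaining $L-2$ factors. Since the $x_i$ are independent and identically distributed,
each of these permutations has unconditional law $X^{t_1}$. On the event under
consideration, at least one of them has $\Delta\ge M/4$. By \eqref{eq:step1} and a union
bound,
\[
 \PP\bigl(D(z_L)\ge\rho\bigr)\le CL\delta^2+2Ln^{-10}\le C\delta .
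\]

\emph{Step 4: conclusion.} From a state with $D<\rho$, Proposition~\ref{prop:finish}
brings the chain within $1/n\le\delta$ of $\pi$ in at most
$C\tau\rho\le C\delta^5t$ further steps. Also $Ls\le(1+C\delta)t$. Since $z_0$ was
arbitrary, $d(t')\le C\delta$ for all $t'\ge(1+C\delta)t$. This proves the first
assertion.

For the second, note that $\delta N/C_0\ge\delta^{-3}\log n$. Since $\Delta\le D$,
\eqref{eq:pitail} gives $\pi(\Delta>\delta N/C_0)\le1/n\le C_0\delta$. Thus
$d(t)\le1-2C_0\delta$ implies \eqref{eq:hyp}.
\end{proof}

\section{Systematic scans and the \texorpdfstring{$\theta=0$}{theta=0} chain}
\label{sec:sweep}

Let $\omega$ be an ordering of $1,\dots,n-1$. We use the fact that, up to commuting
letters, the repeated word $\omega\omega\cdots$ begins with a reduced word for $w_0$.
This is known in the theory of Coxeter elements; see Speyer \cite{Speyer}. We derive it
from a formula for the height function, which also gives the lower bound.

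Give the $r$th move at $j$ the \emph{level} $\lambda(j)+2(r-1)$. The moves at $j$ and
$j+1$ alternate and occur in increasing order of level, and moves at non-adjacent letters
commute. A \emph{front} is a function $f\ge\lambda$ on $[n-1]$ with
$f\equiv\lambda\pmod2$ and $|f(j+1)-f(j)|=1$. A move at $j$ is \emph{below} $f$ if its
level is less than $f(j)$. The moves below a front can be commuted to the beginning of
the repeated word and arranged in increasing order of level. The first $t$ sweeps are
the moves below $\lambda+2t$.

\begin{lemma}\label{lem:front}
Let $Z_f$ be obtained from the identity by performing the moves below $f$ with
$\theta=0$. Then, for $1\le a,c\le n-1$,
\[
 H_{Z_f}(a,c)=\min\Bigl(H_{w_0}(a,c),\ \max\bigl(|a-c|,\ f(c)-\lambda(a)\bigr)\Bigr).
\]
If the same moves are performed with $\theta>0$, the resulting height function is at most
$H_{Z_f}$.
\end{lemma}

\begin{proof}
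At $\theta=0$, the move at $j$ replaces $H(a,j)$ by $1+\min(H(a,j-1),H(a,j+1))$. For
$\theta>0$ this is an upper bound for the new value, so the last assertion follows by
induction.

The formula holds for $f=\lambda$. It also holds at $c=0$ and $c=n$, whatever values we
give to $f(0)$ and $f(n)$. Each further move raises $f$ by $2$ at a point $j$ where
$f(j\pm1)=f(j)+1$. We have $1+\min_\pm H_{w_0}(a,j\pm1)=H_{w_0}(a,j)$. Moreover,
$1+\min_\pm|a-(j\pm1)|$ equals $|a-j|$ if $a\ne j$, and equals
$2\le f(j)+2-\lambda(a)$ if $a=j$. The formula is therefore preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-sweep}]
The function $f^*(c)=n+\lambda(n-c)$ is a front, and there are
$\frac12\sum_c(f^*(c)-\lambda(c))=\binom n2$ moves below it. By Lemma~\ref{lem:front},
$H_{Z_{f^*}}(a,n-a)=n$ for every $a$, so $Z_{f^*}=w_0$. These moves therefore form a
reduced word for $w_0$. Since $\lambda+2t_\omega\ge f^*$, we have
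$X^{t_\omega}=\mu T_{w_0}$ for a probability measure $\mu$. The relation
$T_jT_{w_0}=T_{w_0}T_{n-j}$ turns this into $X^{t_\omega}=T_{w_0}\mu'$ for another
probability measure $\mu'$. For every $x$,
\[
 \|X^{t_\omega+r}T_x-\pi\|=\|(X^rT_{w_0}-\pi)\,\mu'T_x\|\le\|X^rT_{w_0}-\pi\| .
\]
Here $\tau=1$ and $D(w_0)=0$, so Proposition~\ref{prop:finish} gives the upper bound.

For the lower bound, let $t=t_\omega-k$, and choose $a$ with
$2t+\lambda(n-a)-\lambda(a)=n-2k$. Moving $a$ by at most $k/2$, we can arrange that
$|n-2a|\le n-k$ and $2t+\lambda(n-a)-\lambda(a)\le n-k$. By Lemma~\ref{lem:front}, the
chain started at the identity has $H_{W_t}(a,n-a)\le n-k$, and hence $D_a(W_t)\ge k$.
We conclude by \eqref{eq:pitail}.
\end{proof}

\section{Total variation cutoff}\label{sec:cutoff}

In this section $b$ is fixed. We begin with a lower bound obtained by counting moves.

\begin{lemma}\label{lem:lower}
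For every $j$, $\ \tmix\ge\bigl(\min(j,n-j)-C\bigr)/(2bp_j)$.
\end{lemma}

\begin{proof}
By (H1) and (H2), the variable $H_{W_t}(n-j,j)-|n-2j|$ is non-negative and
\begin{equation}\label{eq:count}
 \E_{\id}\bigl[H_{W_t}(n-j,j)-|n-2j|\bigr]\le2b\,p_jt .
\end{equation}
By \eqref{eq:pitail}, $\pi(H_w(n-j,j)\ge n-2C)\ge\frac34$ for a suitable $C$. At time
$\tmix$, the variable is therefore at least $2\min(j,n-j)-2C$ with probability at least
$\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-cutoff}]
By Lemma~\ref{lem:lower}, $\tmix\to\infty$.

(1) Define $\delta$ by $\delta^5=(b+\log n)/\min\bigl(n,\,p_*\tmix/(2b)\bigr)$. Then
$\delta\to0$ and $\delta\tmix\to\infty$, and this $\delta$ is admissible in
Theorem~\ref{T-main} for every $t\ge\tmix/2$. Taking $t=\tmix$ shows that
$d(t')\le C_0\delta$ for $t'\ge(1+C_0\delta)\tmix$. Next take
$t=\lfloor(1-2C_0\delta)\tmix\rfloor$. If $d(t)\le1-2C_0\delta$, the theorem would give
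$d(\tmix-1)\le C_0\delta$, which is false for large $n$. Hence $d(t)\to1$, and there is
cutoff.

(2) Suppose that $p_*\tmix$ is bounded along a subsequence. Then $p_*\to0$ along it.
Choose $j$ with $p_j=p_*$. Until the letter $j$ is used, the chain started at the
identity satisfies $W_t([j])=[j]$. This event has $\pi$--probability at most
$\theta^{j(n-j)}$. Therefore
\[
 d(2\tmix)\ge(1-p_*)^{2\tmix}-\theta^{n-1},
\]
which stays away from zero along the subsequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C-explicit}]
By Lemma~\ref{lem:lower}, condition \eqref{eq:explicit} implies
$p_*\tmix/\log n\to\infty$. For (1) and (2), take $j=\lfloor n/2\rfloor$. For (3), choose
$j$ uniformly among the letters of least weight. By exchangeability $j$ is uniform on
$[n-1]$, so $\min(j,n-j)\ge\sqrt n$ with probability tending to one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-location}]
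Implied constants may here depend on $q$, on $b$ and on the bound for $\max_jp_j/p_*$. By
\cite[Equation~2.13]{DR}, $\E_\pi\ell=\binom n2-O(n)$. For large $n$,
Corollary~\ref{C-explicit} thus gives $t_\eta\le\tmix(\eta/2)=(1+o(1))\tmix$.

For the converse, \eqref{eq:defect} shows that
$\binom n2-\ell(w)\ge(\Delta(w)/2)^2$. By Markov's inequality,
\[
 \PP_{\id}\bigl(\Delta(W_{t_\eta})\le2\sqrt\eta\,n\bigr)\ge\tfrac12 .
\]
For $\eta\le\frac1{16}$, this and \eqref{eq:count} with $j=\lfloor n/2\rfloor$ show that
$N=\min(n,p_*t_\eta/b)$ is of order $n$. For small $\eta$ and large $n$,
Theorem~\ref{T-main} therefore applies at time $t_\eta$ with $\delta$ of order
$\sqrt\eta$. It gives $\tmix\le(1+O(\sqrt\eta))\,t_\eta$.
\end{proof}

\begin{remark}\label{rem:sharp}
A ratio $\max_jp_j/p_*=n$ can destroy cutoff. Let $Y$ be a fixed $2$--scan that uses
exactly the letters $2,\dots,n-1$, and let $X=(1-\frac1n+\frac1nT_1)Y$. Let $\pi'$ be the
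Mallows measure on the permutations that fix $1$. By Theorem~\ref{T-gap}, there is an $r$
of order $n$ with $\|Y^r-\pi'\|\le1/n$. The measure $\pi'T_1\pi'$ is $\pi$ conditioned on
$w(1)\ne1$, so $\|\pi'T_1\pi'-\pi\|\le2\theta^{n-1}$. In the expansion of $X^{3r}$, the
products $Y^iT_1Y^{3r-i}$ with $r\le i\le2r$ are thus within $o(1)$ of $\pi$, and their
total weight is at least some constant $\beta>0$. Hence
$d(3kr)\le(1-\beta)^k+o(1)$ for each $k$, and $\tmix=O(n)$. Since $p_*=1/n$,
Theorem~\ref{T-cutoff}(2) rules out cutoff.
\end{remark}

\begin{remark}
Some restriction on $b$ is also needed, by a construction of Pak
\cite[Chapter~18]{LP}. Let $Y$ be the odd--even sweep and let
$X=(1-\frac1n)Y+\frac1n\pi$. The distance for $X$ is $(1-\frac1n)^t$ times the distance
for $Y$. So $X$ has no cutoff, although $p_*\tmix$ is of order $n$.
\end{remark}

\begin{remark}
When $p_*$ is bounded below, the mixing time is of order $n$, and Theorem~\ref{T-main}
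gives a window $O(n^{4/5}(\log n)^{1/5})$. We do not expect this exponent to be optimal.
Smaller windows are given by \cite{AW} for the three chains treated there, and by
Theorem~\ref{T-sweep} for sweeps.
\end{remark}

Theorem~\ref{T-cutoff} does not decide the case in which $p_*\tmix$ diverges but is
$O(\log n)$. By Lemma~\ref{lem:lower}, this can happen only if every least visited pair
lies within $O(\log n)$ of an end of the deck. The logarithm enters our proof through
union bounds over the whole deck, and we expect that it can be removed.

\begin{conjecture}
For fixed $q>1$ and $b\ge1$, a sequence of $b$--scans has total variation cutoff if and
only if $p_*\tmix\to\infty$.
\end{conjecture}

\end{document}
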